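\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\bn{\mathbf{n}}
\let\emptyset\varnothing
\let\eps\varepsilon

\begin{document}

\title{The low-degree threshold for assembling random jigsaws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colour the edges of an $n\times n$ grid at random with $q$ colours, and cut the grid into its $n^2$ tiles. Mossel and Ross asked when the tiles determine the colouring, and when it can be recovered efficiently. A linear number of colours is enough for uniqueness, but polynomial-time algorithms are known only for $q\ge n^{1+\delta}$. We locate the threshold for efficient recovery in the low-degree polynomial model of computation. If $(1+\eps)n\le q\le n^{1+o(1)}$, then the degree needed to find the neighbours of the tiles is asymptotic to $(\log n/\log(q/n))^2$. Above this degree almost all neighbours can be found, while below it no polynomial does asymptotically better than a guess among the tiles with a matching edge. If $n/2\le q\le(1-\eps)n$, then this guess remains optimal up to degree of order $\sqrt n$. The required degree therefore jumps from polylogarithmic to polynomial at $q=n$, well above the conjectured threshold $n/\sqrt e$ for uniqueness.
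\end{abstract}

\maketitle

\section{Introduction}
To know that a random structure is determined by its fragments is one thing, and to put the fragments together is another. Many random problems, of which the planted clique problem is the best known, have a range of parameters in which there is a unique solution that no known efficient algorithm can find. Proving that no such algorithm exists is out of reach, so one looks for lower bounds in restricted models of computation. A standard model, going back to Hopkins and Steurer~\cite{HS} and developed for estimation by Schramm and Wein~\cite{SchW}, allows all polynomials of low degree in the data. It captures the best known algorithms for a wide range of problems, and it predicts their thresholds exactly in several important cases; see Sohn and Wein~\cite{SoW}.

Our subject is the random jigsaw of Mossel and Ross~\cite{MR}, for which we use the terminology of Balister, Bollob\'as and Narayanan~\cite{BBN}. Consider the $2n(n+1)$ edges of $\Z^2$ that have an endpoint in $[n]^2$. The \emph{random $(n,q)$-jigsaw} $J$ gives these edges independent uniform colours from $[q]$. The \emph{tile} $J_v\in[q]^4$ lists the colours to the north, east, south and west of $v\in[n]^2$. The \emph{deck} is the multiset of all $n^2$ tiles, which we record as the vector $m=(m_\tau)_{\tau\in[q]^4}$ of their multiplicities. Mossel and Ross asked when the deck determines $J$, and also raised the following question.

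\begin{problem}
For which $q=q(n)$ can the random $(n,q)$-jigsaw be assembled efficiently from its deck?
\end{problem}

Much is known about uniqueness. Bordenave, Feige and Mossel~\cite{BFM} and Nenadov, Pfister and Steger~\cite{NPS} proved that it holds with high probability for $q\ge n^{1+\delta}$. Balister, Bollob\'as and Narayanan~\cite{BBN} showed that it holds for $q\ge 10^{40}n$ and fails for $2\le q\le n/\sqrt e$, and conjectured that $n/\sqrt e$ is the threshold. Independently, Martinsson~\cite{Mart} obtained the bounds $(2+\eps)n$ and $2n/\sqrt e$ for tiles that may be rotated. Much less is known about efficiency. The problem is NP-complete in the worst case~\cite{DD}, and the algorithm of~\cite{BFM} takes time $n^{O(1/\delta)}$ when $q\ge n^{1+\delta}$. To our knowledge, there has been no lower bound for random jigsaws that explains this dependence on $\delta$, or that separates efficient assembly from uniqueness.

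To state our results, let $Q$ be a rectangle in $\Z^2$. A \emph{pattern} on $Q$ is a colouring $c$ of the edges with an endpoint in $Q$, and $X_c$ denotes the number of translates of $Q$ in $[n]^2$ on which $J$ shows the pattern $c$. Let $\cP_D$ be the space of real polynomials of degree at most $D$ in the deck $m$. This space contains the sum, over all $D$-tuples of tiles, of an arbitrary function of the tuple. We define
\[
\rho_D(Q)=1-\min_{f_c\in\cP_D}\frac{\sum_c\E[(f_c-X_c)^2]}{\sum_c\E[X_c^2]},
\]
the proportion of the $Q$-patterns of $J$ that can be recovered at degree $D$. We write simply $\rho_D$ when $Q$ is the \emph{domino} $\{(0,0),(1,0)\}$, in which case the task is to say which tile lies to the right of which. About $n^2/q$ tiles fit to the right of a given one, and guessing among them, which is a quadratic estimator, recovers a proportion $(1+o(1))q/n^2$. We show that nothing better is possible up to a critical degree, at which almost everything is recovered.

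\begin{theorem}\label{main}
Fix $\eps>0$. If $(1+\eps)n\le q\le n^{1+o(1)}$ and $k=\log n/\log(q/n)$, then as $n\to\infty$,
\[
\rho_D=\begin{cases}
1-o(1)&\text{if }D\ge(1+\eps)k^2,\text{ and}\\
(1+o(1))\,q/n^2&\text{if }2\le D\le(1-\eps)k^2.
\end{cases}
\]
If $n/2\le q\le(1-\eps)n$, then $\rho_D=(1+o(1))\,q/n^2$ for all $2\le D\le\sqrt n/10$.
\end{theorem}

We call the first case the \emph{$1$-statement}, and the other two the \emph{$0$-statement}. When $q=(1+o(1))n$, our proof gives the $0$-statement for all $D=O(\log^2n)$.

The theorem distinguishes three regimes. For $q=n^{1+\delta}$, letting $\delta$ tend to zero slowly shows that the degree required is $(1+o(1))\delta^{-2}$ as $\delta\to0$, so the blow-up in~\cite{BFM} cannot be avoided by polynomials. For $q=Cn$ with $C>1$, the degree is $(1+o(1))(\log_Cn)^2$. This is of the same order as for planted cliques, and it exceeds the logarithmic degree that usually stands for polynomial time; for large $C$, the jigsaw is known to be unique here. Finally, the degree is at least a power of $n$ for $q\le(1-\eps)n$, although uniqueness is conjectured to persist down to $n/\sqrt e$.

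A jigsaw can be grown from a single correct patch, so one might hope to find such a patch in some unusually easy place. Indeed, when the edge pieces can be recognised, growing from a corner can be efficient~\cite{EEM}. Our second result rules out such seeds in the present model. A polynomial that found even one $j\times j$ square of $J$ would recover a proportion of order $n^{-2}$ of these squares.

\begin{theorem}\label{seed}
For each $\eps>0$ there is $\gamma>0$ with the following property. Let $Q$ be a $j\times j$ square and let $D\ge2$. If $q$ and $D+j^2$ satisfy the conditions placed on $q$ and $D$ in the $0$-statement, then $\rho_D(Q)\le n^{3-\gamma j}$ for all large $n$.
\end{theorem}

The polynomials in the $1$-statement have degree about $k^2$, but they can be evaluated much faster than this suggests. For every $C>1$, the following gives time $n^{O(\log n)}$ at $q=Cn$.

\begin{theorem}\label{alg}
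If $(1+\eps)n\le q\le n^{1+o(1)}$, then there is an algorithm, with expected running time $n^{O(k)}$, that takes the deck and lists the domino patterns of $J$ with $o(n^2)$ errors in expectation.
\end{theorem}

The $1$-statement is proved by counting legal windows, as in~\cite{BFM,BBN,Mart}, but it needs a second moment estimate that is sharp in the size of the window. The main difficulty is the $0$-statement. A deck contains no independent noise, every tile in it is planted, and its colours obey exact linear identities. We use duality, as in~\cite{SoW}, and look for a random variable of small norm that no polynomial of degree $D$ can tell apart from a given pattern. We build it from tiles scattered far apart in the grid. Its coefficients come from inverting a formal power series, which is the passage from activities to densities in the virial expansion~\cite{Ruelle}. We control this inversion using operator norms on Bargmann's Hilbert space of polynomials~\cite{Barg}.

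Section~\ref{s:prelim} contains the counting estimates common to both halves of the proof. We set up the inversion and bound it in Section~\ref{s:scatter}, and deduce the $0$-statement and Theorem~\ref{seed} in Section~\ref{s:zero}. The second moment estimate occupies Section~\ref{s:windows}, and the $1$-statement and Theorem~\ref{alg} follow in Section~\ref{s:one}. Some open problems are collected in Section~\ref{s:conc}.

\begin{remark}
Our lower bounds are unconditional statements about polynomials, and they are not lower bounds on running time. General conjectures that convert the one kind of bound into the other have counterexamples~\cite{BHJK,Mao}, and we use no such conjecture.
\end{remark}

\section{Preliminaries}\label{s:prelim}
Throughout, $N=n^2$, the number $n$ is large, and $n/2\le q\le n^{1+o(1)}$. We may assume that $\eps\le1/10$, and implicit constants may depend on $\eps$. For families $f=(f_c)$ and $f'=(f'_c)$ of random variables indexed by patterns, we put $(f,f')=\sum_c\E[f_cf'_c]$ and $\|f\|^2=(f,f)$. If $\Pi_D$ is the orthogonal projection onto $\cP_D$, then $\rho_D(Q)=\|\Pi_DX\|^2/\|X\|^2$. Note that $\|X\|^2$ is at least the number of translates of $Q$ in $[n]^2$.

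\begin{proposition}\label{naive}
For the domino, $\|X\|^2=(1+o(1))N$ and $\rho_2\ge(1-o(1))q/N$.
\end{proposition}
\begin{proof}
Two distinct vertices have equal tiles with probability $q^{-4}$, so $\|X\|^2=n(n-1)+O(N^2q^{-4})$. If $c$ consists of the tiles $\tau$ and $\tau'$, let $f_c=m_\tau m_{\tau'}$. Then $(f,X)\ge n(n-1)$. Also, $\|f\|^2$ is the expected number of quadruples $(u,u',v,v')$ such that $J_u=J_{u'}$, $J_v=J_{v'}$ and $J_v$ fits to the right of $J_u$. Those with $u=u'$ and $v=v'$ contribute at most $N^2/q+N$. The others contribute $O(N^3q^{-4}+N^4q^{-8})=O(N)$, the first term covering the quadruples with two equal or adjacent entries. Now use $\rho_2\ge(f,X)^2/(\|f\|^2\|X\|^2)$.
\end{proof}

A \emph{shape} is a finite connected subgraph $C$ of $\Z^2$, not necessarily induced. If $C$ has $h$ vertices and $e$ edges, then its \emph{perimeter} is $p=p(C)=4h-2e$, and we define
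\begin{equation}\label{Phi}
\Phi(C)=\frac{q^{e}}{N^{h-1}}=N(q/n)^{2h}q^{-p/2}.
\end{equation}
Roughly, $\Phi(C)$ is the ratio of true to accidental assemblies of $C$. For a $j\times j$ square it equals $n^{2(j-1)(j/k-1)}$, which explains the value of $k$.

A \emph{run} of $C$ is a maximal horizontal or maximal vertical path in $C$, possibly of length zero. There are exactly $p/2$ runs. Each row and each column that meets $C$ contains a run, so $p\ge4\sqrt h$, and $p\ge6$ if $h\ge2$. By exploring $C$ from one vertex and recording which of its $4h$ half-edges are unused, as in~\cite{Mart}, we see that a given vertex lies in at most $\binom{4h}{p}$ shapes with parameters $h$ and $p$.

Put $\kappa=\max\{q/n,1+\eps\}$. We call $M$ \emph{subcritical} if either
\begin{enumerate}[(a)]
\item $q\le(1-\eps)n$ and $M\le\sqrt n/9$, or
\item $M\le(1-\eps)(\log n/\log\kappa)^2$.
\end{enumerate}

\begin{proposition}\label{sums}
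There are $\eta,\gamma\in(0,1)$, depending only on $\eps$, with the following property. Let $M$ be subcritical, let $1\le\beta\le n^{o(1)}$, and let $S_p$ be the sum of $(1+\eta)^{2h}\beta^p\Phi(C)^{1/2}$ over the shapes $C$ with perimeter $p$ and $h\le M$ vertices that contain a given vertex. Then $M^{p/4}S_p\le n^{1-\gamma p}$ for all $p$, and for each fixed $p_0$,
\[
\sum_{p\ge p_0}M^{(p-p_0)/4}S_p\le n^{1-p_0/4+o(1)}.
\]
\end{proposition}
\begin{proof}
By~\eqref{Phi}, we have $\Phi(C)^{1/2}=n(q/n)^hq^{-p/4}$. In case (a), choose $\eta$ with $(1+\eta)^6(1-\eps)<1$. Since $\binom{4h}{p}\le(1+\eta)^{4h}\eta^{-p}$, summing over $h$ gives
\[
M^{p/4}S_p=O\bigl(n(\beta/\eta)^p(M/q)^{p/4}\bigr)\le n^{1-p/9}.
\]
In case (b), choose $\eta$ with $(1+\eta)^2\le(1+\eps)^{\eps/4}$. As $h\le p\sqrt M/4$, we have
\[
\bigl((1+\eta)^2q/n\bigr)^h\le\kappa^{(1+\eps/4)p\sqrt M/4}\le n^{(1-\eps/4)p/4}.
\]
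There are at most $M(4M)^p$ shapes in the sum, and $M=O(\log^2n)$, so $M^{p/4}S_p\le n^{1-\eps p/20}$.

For the second assertion, the first one deals with all $p\ge p_0/\gamma$. Each smaller $p$ involves $O(1)$ shapes of bounded size, so that $S_p\le n^{1-p/4+o(1)}$, and we finish by noting that $M\le n$.
\end{proof}

\section{Imitating a pattern with scattered tiles}\label{s:scatter}
In this section, $D\ge2$ and $M\ge D+1$ is subcritical. In particular, $D\le\sqrt n/9$.

\subsection{A generating function}
Let $G$ be the graph formed by the coloured edges. Its vertex set $V$ consists of the \emph{inner} vertices $[n]^2$ and $4n$ \emph{border} vertices of degree one. There are five \emph{types} of vertex: inner, and one for each side of the border. We write $J_v$ for the colours at any $v\in V$, and measure distances in $G$.

Give $[q]$ the uniform probability measure, and fix a real orthonormal basis $\chi_0=1,\chi_1,\dots,\chi_{q-1}$ of $L^2([q])$. If $a$ assigns an index $a_e$ to each edge $e$ at $v$, let $\chi_a(J_v)=\prod_e\chi_{a_e}(J(e))$. The \emph{support} of $a$ is the set of $e$ with $a_e\ne0$. A \emph{label} is a type together with such a vector $a$ of non-empty support, with one exception: for the inner type, we exclude vectors supported only on the west edge or only on the south edge.

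Take an indeterminate $t_a$ for each label, and let $\cA$ be the algebra of real polynomials in these, modulo all monomials of degree greater than $D$. Every element of $\cA$ with a non-zero constant term is invertible. Put $t_v=\sum_at_a\chi_a(J_v)$, the sum being over the labels of the same type as $v$. For $S\subset V$ and a real function $U$ of $J$, define
\[
Z(S)=\E\prod_{v\in S}(1+t_v)\qquad\text{and}\qquad\langle U\rangle=Z(V)^{-1}\,\E\Bigl[U\prod_{v\in V}(1+t_v)\Bigr].
\]

\begin{proposition}\label{orth}
If $\langle U\rangle=0$, then $\Pi_DU=0$.
\end{proposition}
\begin{proof}
Let $\cP_s^+$ be the space of polynomials of degree at most $s$ in the sums $\sum_vF(J_v)$, where $v$ runs over one type and $F$ is arbitrary. Clearly $\cP_D\subset\cP_D^+$. For a label $a$, let $Y_a=\sum_v\chi_a(J_v)$. The horizontal edges are the west edges of the inner vertices together with the right border edges. They are also the east edges of the inner vertices together with the left border edges. Hence the sum belonging to an excluded vector supported on the west edge is a linear combination of the $Y_a$, and the same goes for the south edge. It follows that $1$ and the $Y_a$ span $\cP_1^+$.

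If $\langle U\rangle=0$, then for all $s\le D$ and all labels $a_1,\dots,a_s$, the variable $U$ is orthogonal to the sum of $\prod_i\chi_{a_i}(J_{v_i})$ over distinct vertices $v_1,\dots,v_s$ of the appropriate types. By inclusion--exclusion, this sum differs from $\prod_iY_{a_i}$ by an element of $\cP_{s-1}^+$. By induction, these sums span $\cP_D^+$.
\end{proof}

\subsection{Scattered tiles}
Call a vertex \emph{regular} if it is at distance more than $2D$ from all border vertices of types other than its own.

\begin{proposition}\label{local}
If $U_i$ depends only on the colours at $Q_i\subset V$ for $i=1,2$, and $Q_1$ and $Q_2$ are at distance more than $2D$, then $\langle U_1U_2\rangle=\langle U_1\rangle\langle U_2\rangle$. For each label $a$, the element $g_a=\langle\chi_a(J_v)\rangle$ is the same for all regular $v$ of the appropriate type.
\end{proposition}
\begin{proof}
Multiply each $t_v$ by its own indeterminate. A monomial in these that survives in $\cA$ involves a set $S$ of at most $D$ vertices, and in computing its coefficient we may replace $t_v$ by zero for $v\notin S$. The numerator and the denominator of $\langle\cdot\rangle$ then factorise over the components of $G[S\cup Q_1\cup Q_2]$, and the components that miss $Q_1\cup Q_2$ cancel. No component meets both $Q_1$ and $Q_2$, which proves the first assertion. In the same way, only vertices within distance $D$ of $v$ affect $\langle\chi_a(J_v)\rangle$, and for regular vertices of one type these balls are translates of each other.
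\end{proof}

The element $g_a$ has no constant term, and its linear part is $\sum_u\E[\chi_a(J_v)t_u]$. A vertex $u\ne v$ contributes only if $a$ is supported on the single edge $uv$. For an inner label, $u$ would have to lie to the east or north of $v$, and then it contributes nothing because of the vectors that we excluded. So the linear part of $g_a$ is $t_a$ for inner labels, and it is $t_a$ plus at most one inner variable for border labels. This linear map is invertible. Consequently, the monomials $g^{\bn}=\prod_ag_a^{n_a}$ of degree at most $D$ form a basis of $\cA$, and those of higher degree vanish.

Let $N_a=N-n^{7/4}$ for inner labels and $N_a=n/2$ for border labels. We write $\cF$ for $\cA$ equipped with the inner product in which the $g^{\bn}$ are orthogonal and
\[
\|g^{\bn}\|_{\cF}^2=\prod_an_a!\,N_a^{-n_a}.
\]

\begin{proposition}\label{dual}
For every real function $U$ of $J$, we have $\E[(\Pi_DU)^2]\le\|\langle U\rangle\|_{\cF}^2$.
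\end{proposition}
\begin{proof}
Given $\bn$ of degree at most $D$, consider the products $\prod_i\chi_{a_i}(J_{v_i})$ in which each label $a$ occurs $n_a$ times and the $v_i$ are regular vertices at mutual distances greater than $2D$. Choose the vertices one by one. At each step, $O(nD+D^3)$ inner vertices are unavailable, as are at most $4D+D(4D+1)\le n/2$ border vertices of each type. So there are at least $\prod_aN_a^{n_a}/n_a!$ choices for the set $\{(v_i,a_i)\}$.

Each of these products belongs to the orthonormal product basis of $L^2(J)$, and it determines the set $\{(v_i,a_i)\}$. Indeed, a support with two or more edges determines its vertex, a single border edge belongs to its border vertex, and any other single edge belongs to its western or southern end. Let $U_{\bn}$ be the average of the products. Then the $U_{\bn}$ are orthogonal, $\E[U_{\bn}^2]\le\|g^{\bn}\|_{\cF}^2$, and $\langle U_{\bn}\rangle=g^{\bn}$ by Proposition~\ref{local}.

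If $\langle U\rangle=\sum_{\bn}u_{\bn}g^{\bn}$, put $U'=\sum_{\bn}u_{\bn}U_{\bn}$. By Proposition~\ref{orth}, $\Pi_DU=\Pi_DU'$, and we have $\E[U'^2]\le\|\langle U\rangle\|_{\cF}^2$.
\end{proof}

It is easy to expand $\langle U\rangle$ in the variables $t_a$, but the norm is defined in terms of the $g_a$. The rest of this section compares the two.

\subsection{Tensors}
A \emph{tensor} with a finite set $A$ of \emph{legs} is a function $x\colon[q]^A\to\cA$. Given a set $O\subset A$ of \emph{outputs}, call the legs in $I=A\setminus O$ \emph{inputs}, and let $\|x\|_O$ be the norm of the operator
\[
L^2([q]^I;\cF)\to L^2([q]^O;\cF),\qquad\xi\mapsto\E_{c_I}\bigl[x(c_I,c_O)\,\xi(c_I)\bigr].
\]
In particular, $\|\cdot\|_\emptyset$ is a submultiplicative norm on $\cA$ itself. Let $|x|$ be the least number such that
\[
\|x\|_\emptyset\le D^{1/2}|x|\qquad\text{and}\qquad\|x\|_O\le q^{|O|/2}|x|\quad\text{for all }O\ne\emptyset.
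\]
Averaging $x$ over a leg, or subtracting this average, composes the operator with an orthogonal projection, so it increases none of these norms. Nor does adding a leg on which $x$ does not depend, since $D\le q$. If $x$ and $y$ have disjoint sets of legs, then $|xy|\le D^{1/2}|x||y|$.

\begin{proposition}\label{tensor}
Tensors have the following properties.
\begin{enumerate}[(i)]
\item Place a tensor $x_v$ at each vertex of a connected graph with $e$ edges, where each edge is a leg of the tensors at both its ends, and no other legs are shared. If $y$ is the average of $\prod_vx_v$ over the colours of the edges, then $|y|\le q^{e/2}\prod_v|x_v|$.
\item If $x$ has legs $A$ and $y$ has legs $A'\subset A$, then $\|xy\|_O\le q^{|A'|/2}\|y\|_\emptyset\|x\|_O$ for all $O\subset A$.
\item If $x$ has legs $A$ and $y$ has legs $A'\not\subset A$, then $\|xy\|_{A\cup A'}\le q^{|A'|/2}|y|\,\|x\|_A$.
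\end{enumerate}
\end{proposition}
\begin{proof}
For (i), fix the set $O$ of outputs of $y$. Order the vertices so that each one except the last has a later neighbour, and so that the last has a leg in $O$ if $O\ne\emptyset$. Treat each edge as an output of its earlier end and an input of its later end. Since $\cA$ is commutative, the operator of $y$ is the composition of the operators of the $x_v$, each acting as the identity on all other legs. Every vertex has an output, except for the last one when $O=\emptyset$, and the bound follows.

The map that \emph{copies} a leg, sending $\xi(i)$ to $q\mathbf 1\{i=i'\}\xi(i)$, has norm $q^{1/2}$. Feeding the copy into an input of $y$ has the effect of pointwise multiplication in that leg. For (ii), copy the inputs in $A'$, apply $x$, copy the outputs in $A'$, and feed all the copies into $y$. For (iii), apply $x$, copy the legs in $A\cap A'$, and feed the copies into $y$ with outputs $A'\setminus A$.
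\end{proof}

We view $t_v$ as a tensor whose legs are the edges at $v$, and define $g_v=\sum_ag_a\chi_a$ likewise. Their norms depend only on the type of $v$.

\begin{proposition}\label{gnorm}
We have $|g_v|^2\le(1+D/q)/N_a$, where $a$ is any label of the same type as $v$.
\end{proposition}
\begin{proof}
On polynomials of degree less than $D$, multiplication by $g_a$ is $N_a^{-1/2}b_a^*$, where the $b_a$ are the usual annihilation operators. They satisfy $b_ab_{a'}^*=b_{a'}^*b_a+\mathbf 1\{a=a'\}$ and $\sum_a\|b_a\xi\|^2\le(D-1)\|\xi\|^2$. Polynomials that are homogeneous of degree $D$ are sent to zero, so we may ignore them. Write an index vector as $a=(i,o)$ according to the inputs and outputs, set $b_{io}=0$ if this is not a label, and expand $\xi=\sum_i\xi_i\chi_i$. Then $N_a$ times the squared norm of the image of $\xi$ is
\[
\sum_o\Bigl\|\sum_ib_{io}^*\xi_i\Bigr\|^2\le q^{|O|}\sum_i\|\xi_i\|^2+\sum_{o,i,j}(b_{jo}\xi_i,b_{io}\xi_j)_{\cF}\le(q^{|O|}+D-1)\|\xi\|^2,
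\]
by the Cauchy--Schwarz inequality.
\end{proof}

Put $R(S)=Z(V\setminus S)/Z(V)$. Our main lemma says that the $t_a$ are no larger than the $g_a$, to first order.

\begin{lemma}\label{inversion}
We have $|t_v|\le(1+o(1))/n$ for inner vertices and $|t_v|\le2/\sqrt n$ for border vertices. Moreover, $\|R(S)\|_\emptyset\le(1+o(1))^{|S|}$ uniformly in $S\subset V$.
\end{lemma}

\subsection{Limbs}
For a non-empty set $A$ of edges at $v$, let $t_v^A$ be the part of $t_v$ with support exactly $A$, so that $|t_v^A|\le|t_v|$. If $H$ is a set of edges, we write $t_v^H$ for the part supported on exactly those edges of $H$ that meet $v$. When we expand a product of factors $1+t_v$ and average over the colour of an edge, a term survives only if this edge is in the support at both ends or at neither. Thus $Z(S)$ is the sum of $\prod_Kz(K)$ over all collections of vertex-disjoint connected subgraphs $K$ of $G[S]$, each having at least one edge, where $z(K)=\E\prod_{v\in K}t_v^{E(K)}$.

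A \emph{limb} of a set $Q\subset V$ is a pair $L=(K,A)$, where $K$ is a connected subgraph of $G-Q$, possibly a single vertex, and $A$ is a non-empty set of edges between $K$ and $Q$. Let $y_L$ be the tensor with legs $A$ obtained by averaging $\prod_{v\in K}t_v^{E(K)\cup A}$ over the edges of $K$. The same expansion shows that if $U$ depends only on the colours at $Q$, then
\begin{equation}\label{env}
\langle U\rangle=\E\Bigl[U\,\cE_Q\prod_{v\in Q}(1+t_v)\Bigr],\qquad\text{where}\quad\cE_Q=\sum_{\cL}R(Q\cup V(\cL))\prod_{L\in\cL}y_L
\end{equation}
and $\cL$ runs over the collections of vertex-disjoint limbs, including the empty one. Terms in which the limbs have more than $D$ vertices in total are zero, and we omit them from now on.

Take $\eta$ from Proposition~\ref{sums}. For a connected subgraph $K$ of $G$ with $e$ edges, $h$ inner vertices and $h'$ border vertices, put
\[
\omega(K)=q^{e/2}\bigl((1+\eta)^2/n\bigr)^{h}\bigl(4/\sqrt n\bigr)^{h'}.
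\]
If $h\ge1$, then $K$ is a shape with some border vertices attached, and we write $p(K)$ for the perimeter of this shape. Summing over the choice of the border vertices multiplies the weight by at most $\beta^{p(K)}$, where $\beta=1+4\sqrt{q/n}$. Hence Proposition~\ref{sums} gives
\begin{equation}\label{omega}
\sum_{p(K)=p}D^{p/4}\omega(K)\le n^{-\gamma p}\qquad\text{and}\qquad\sum_{p(K)\ge p_0}D^{(p(K)-p_0)/4}\omega(K)\le n^{-p_0/4+o(1)}
\end{equation}
for all $p$ and all fixed $p_0$, where $K$ contains a given inner vertex and has at most $M$ inner vertices.

Consider the hypothesis
\begin{equation}\label{hyp}
|t_v|\le(1+\eta)/n\ \text{ for inner }v,\qquad|t_v|\le2/\sqrt n\ \text{ for border }v.
\end{equation}
When it holds, Proposition~\ref{tensor}(i) shows that every $K$ with an edge and every limb $L=(K,A)$ satisfy, respectively,
\begin{equation}\label{limb}
(1+\eta)^{|V(K)|}\,|z(K)|\le\omega(K)\qquad\text{and}\qquad(1+\eta)^{|V(K)|}\,|y_L|\le\omega(K).
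\end{equation}

\subsection{Proof of the main lemma}
\begin{proof}[Proof of Lemma~\ref{inversion}]
We first assume~\eqref{hyp}, and show that it improves itself. By~\eqref{omega} and~\eqref{limb}, there is $\zeta\le D^{1/2}n^{-1+o(1)}=o(1)$ such that $\sum_{K\ni v}(1+\eta)^{|V(K)|}\|z(K)\|_\emptyset\le\zeta$ for every $v\in V$.

\begin{claim}\label{ratio}
For all $S\subset V$, we have $\|R(S)-1\|_\emptyset\le(1+2\zeta)^{|S|}-1$.
\end{claim}
\begin{proof}
We use Dobrushin's induction~\cite{Dob}. It is enough to show that $\|Z(S-v)/Z(S)-1\|_\emptyset\le2\zeta$ whenever $v\in S$. We have
\[
\frac{Z(S)}{Z(S-v)}=1+\sum_{v\in K\subset G[S]}z(K)\,\frac{Z(S\setminus V(K))}{Z(S-v)}.
\]
By induction on $|S|$, the last ratio has norm at most $(1+2\zeta)^{|V(K)|}\le(1+\eta)^{|V(K)|}$. So the sum has norm at most $\zeta$, and we may invert using a geometric series.
\end{proof}

Let $v$ be regular, and write $\cE_{\{v\}}=R(\{v\})+\cE'$, where $\cE'$ collects the terms with at least one limb. Let $P$ be the projection onto the span of the $\chi_a$ with $a$ a label of the same type as $v$. It is a sum of at most $16$ projections that do not increase $|\cdot|$, it fixes $t_v$, and it kills constants. By~\eqref{env},
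\begin{equation}\label{fixed}
g_v=R(\{v\})\,t_v+P(t_v\cE')+P(\cE').
\end{equation}

\begin{claim}\label{errors}
We have $|t_v\cE'|=o(|t_v|)$. Moreover, $|P(\cE')|$ is $o(1/n)$ if $v$ is inner, and $o(1/\sqrt n)$ if $v$ is a border vertex.
\end{claim}
\begin{proof}
By Proposition~\ref{tensor}(ii), Claim~\ref{ratio} and~\eqref{limb},
\[
|t_v\cE'|\le2|t_v|\,(e^{T}-1),\qquad\text{where}\quad T=D^{1/2}\sum_{(K,A)}q^{|A|/2}\omega(K)
\]
and the sum is over the limbs of $\{v\}$.

Suppose that $v$ is inner. As $v$ is regular, its limbs contain no border vertices. Adding $v$ and $A$ to $K$ gives a graph $K^+$ with $p(K^+)\ge6$ and $q^{|A|/2}\omega(K)\le n\,\omega(K^+)$. By~\eqref{omega}, $T\le D^{1/2}n^{-1/2+o(1)}=o(1)$.

To bound $P(\cE')$, first consider the terms with a single limb. If the limb is the east or north neighbour of $v$ alone, then $y_L=0$, because its support would be an excluded one. If it is the west or south neighbour alone, then $y_L$ depends only on the west or south edge of $v$, and $P$ kills it. Any other limb has $p(K)\ge6$, and by~\eqref{omega} these contribute at most $n^{-3/2+o(1)}$ in total. The terms with $i\in\{2,3,4\}$ limbs contribute at most $D^{(i-1)/2}n^{-i+o(1)}=o(1/n)$.

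Now suppose that $v$ is a border vertex. Each term of $\cE'$ has exactly one limb, which contains the neighbour of $v$. By~\eqref{omega}, $T\le(Dq)^{1/2}n^{-1+o(1)}=o(1)$ and $|\cE'|\le n^{-1+o(1)}$.
\end{proof}

By~\eqref{fixed}, the two claims and Proposition~\ref{gnorm}, the hypothesis~\eqref{hyp} implies that
\begin{equation}\label{better}
|t_v|\le(1+o(1))/n\ \text{ for inner }v,\qquad|t_v|\le(\sqrt2+o(1))/\sqrt n\ \text{ for border }v.
\end{equation}
To remove the hypothesis, replace every $N_a$ in the definition of $\cF$ by $N_a/s$, where $0<s\le1$. In the orthonormal basis of monomials, this multiplies the operator of each $g_a$ by $\sqrt s$. Since each $t_a$ is a polynomial in these with no constant term, the five norms $|t_v|$ are continuous in $s$ and tend to zero with $s$. The proof that~\eqref{hyp} implies~\eqref{better} is valid uniformly in $s$, and for large $n$ the bounds in~\eqref{better} are strictly smaller than those in~\eqref{hyp}. By continuity, both hold for every $s\le1$. Taking $s=1$ and applying Claim~\ref{ratio} completes the proof.
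\end{proof}

\section{Proof of the $0$-statement}\label{s:zero}
\begin{proof}[Proof of the $0$-statement and of Theorem~\ref{seed}]
Let $Q\subset[n]^2$ be a particular translate of the domino or the square, with $h$ vertices and $e$ internal edges. After halving $\eps$, we may assume that $M=D+h$ is subcritical. Let $A$ be the set of the $4h-e$ edges that meet $Q$, and let $U_c$ be the indicator of the event that $J$ has the pattern $c$ on $Q$.

By~\eqref{env}, we have $\langle U_c\rangle=q^{-|A|}\psi(c)$, where $\psi=\cE_Q\prod_{v\in Q}(1+t_v)$ is a tensor with legs $A$. Applying the operator of $\psi$ to the unit vector $1\in\cF$, and using Proposition~\ref{dual}, we get
\[
\|\Pi_DU\|\le q^{-|A|/2}\|\psi\|_A.
\]
Multiply the factors $1+t_v$ together in lexicographic order. Each has a new leg, so by Proposition~\ref{tensor}(iii) and Lemma~\ref{inversion}, each multiplies the norm by at most $1+q^2|t_v|\le(1+o(1))q^2/n$. We then multiply by $\cE_Q$, using Proposition~\ref{tensor}(ii) and~\eqref{limb} for each limb. The result is
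\begin{equation}\label{target}
\|\Pi_DU\|\le(1+o(1))^hq^{e/2}n^{-h}\sum_{\cL}\prod_{(K,A')\in\cL}D^{1/2}q^{|A'|/2}\omega(K).
\end{equation}
The union of $Q$, its internal edges and the limbs in $\cL$ is a connected graph $H$ with at most $M$ inner vertices. It determines $\cL$, and the contribution of $\cL$ to~\eqref{target} is at most $D^{|\cL|/2}\omega(H)$.

We claim that each limb $(K,A')$ containing an inner vertex adds at least $2$ to the perimeter. It adds $p(K)-2|A'|$. Each edge of $A'$ extends a run of $K$, and since $Q$ is a rectangle, no run is extended at both ends. Moreover, a run that meets an edge of $A'$ at a right angle lies on a line missing $Q$, so it is not extended at all. Hence there are more than $|A'|$ runs, which proves the claim.

Any other limb is a single border vertex adjacent to $Q$, and there are at most $p(Q)/2$ of these. Therefore $|\cL|\le p(H)/2$ in all cases, and $|\cL|\le(p(H)-p(Q))/2$ if $Q$ is not adjacent to the border.

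If $Q$ is a $j\times j$ square, then $p(H)\ge4j$, so $\|\Pi_DU\|\le2n^{-4\gamma j}$ by~\eqref{omega}. There are between $N/2$ and $N$ translates, so the triangle inequality gives $\rho_D(Q)\le8Nn^{-8\gamma j}$. This proves Theorem~\ref{seed}.

Now let $Q$ be a domino. If it is not adjacent to the border, then the empty collection contributes $(1+o(1))\sqrt q/N$ to~\eqref{target}. All other collections have $p(H)\ge8$, and by~\eqref{omega} they contribute at most $D^{1/2}n^{-2+o(1)}=o(\sqrt q/N)$ in total. Each of the $O(n)$ dominoes adjacent to the border has $\|\Pi_DU\|\le D^{3/2}n^{-3/2+o(1)}\le n^{-3/4+o(1)}$. Summing over all translates gives $\|\Pi_DX\|\le(1+o(1))\sqrt q$. Hence $\rho_D\le(1+o(1))q/N$, and Proposition~\ref{naive} supplies the matching lower bound.
\end{proof}

\section{Counting windows}\label{s:windows}
From now on, $(1+\eps)n\le q\le n^{1+o(1)}$. Thus $k\to\infty$ and $k=O(\log n)$, while
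\[
\lambda=N/q^2=n^{-2/k}\le(1+\eps)^{-2}.
\]

\subsection{Assemblies}
A \emph{window} is the shape $W$ induced by $[-r,r]^2$, where the side $\ell=2r+1$ satisfies $(1+\eps/4)k\le\ell\le(1+\eps/3)k$. Its centre is $o=(0,0)$, and its \emph{root} is the domino $\{o,(1,0)\}$. We have $\ell^2\le(1+\eps)k^2$ and
\begin{equation}\label{PhiW}
n^{\eps(\ell-1)/2}\le\Phi(W)=n^{2(\ell-1)(\ell/k-1)}\le n^{2\ell}.
\end{equation}

An \emph{assembly} is an injection $\phi$ from the vertices of $W$ to $[n]^2$, which we think of as placing the tile $J_{\phi(u)}$ at $u$. For each edge $e$ with an endpoint in $W$, let $\phi[e]$ be the set of the one or two edges of the jigsaw that are brought to $e$ by the tiles at its ends. We call $e$ \emph{split} if $|\phi[e]|=2$. Deleting the split edges cuts $W$ into shapes called \emph{blocks}, and $\phi$ is a translation on each block.

An assembly is \emph{good} if $J$ is constant on each set $\phi[e]$, and takes different values for different $e$. The second condition is a form of Martinsson's device of limiting repeated colours~\cite{Mart}. It forces the sets $\phi[e]$ to be disjoint, so an assembly with $\sigma$ split edges is good with probability at most $q^{-\sigma}$.

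Let $f_c$ be the number of good assemblies that show the pattern $c$ on the root. Then $f_c\in\cP_{\ell^2}$. Indeed, $f_c$ is the sum of $\prod_{u\in W}m_{w_u}$ over the patterns $w$ on $W$ that extend $c$ and repeat no colour, where $w_u$ is the tile of $w$ at $u$.

If $b$ disjoint shapes cover the vertices of $W$ and omit $\sigma$ of its edges, then
\begin{equation}\label{partition}
N^{b-1}q^{-\sigma}=\Phi(W)^{-1}\prod_C\Phi(C),
\end{equation}
where the product is over these shapes. A single vertex has $\Phi=1$. Call any other shape in $W$ \emph{small} if it has at most $\ell^2/2$ vertices, and \emph{giant} otherwise. Since $\ell^2/2$ is subcritical, Proposition~\ref{sums} with $p_0=6$ shows that for any $1\le\beta\le n^{o(1)}$,
\begin{equation}\label{small}
\sum_{\mathcal C}\prod_{C\in\mathcal C}\beta^{p(C)}\Phi(C)\le\bigl(1+n^{-1+o(1)}\bigr)^{\ell^2}=1+o(1),
\end{equation}
where $\mathcal C$ runs over the collections of disjoint small shapes.

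Direct every edge of $W$ away from $o$. A \emph{fault} of a giant shape $B$ is an edge of $W$ that is not in $B$ but whose head is in $B$. Let $\nu(B)$ be the number of faults, and let $a(B)$ be the number of vertices of $W$ outside $B$. We write $f_c^B$ for the part of $f_c$ that comes from assemblies with giant block $B$, and $f_c^\emptyset$ for the part that comes from assemblies with no giant block. The aim of this section is the following.

\begin{lemma}\label{second}
There is a constant $K$ such that for every $\delta>0$ there is $a_0$ with the following property. If $\tilde f$ is the sum of $f^B$ over the giant shapes with $\nu(B)=0$ and $a(B)\le a_0$, then $\|\tilde f\|\le K\sqrt N$ and $\|f-\tilde f\|\le\delta\sqrt N$ for all large $n$.
\end{lemma}

\subsection{Giant shapes}
A \emph{notch} of $B$ is a vertex outside $B$ all of whose in-neighbours are in $B$. Let $s(B)$ be the number of edges of $W$ on the two coordinate axes that are not in $B$.

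\begin{proposition}\label{giant}
Let $B$ be a giant shape with $a(B)=a$ and $\nu(B)=\nu$.
\begin{enumerate}[(i)]
\item We have $\Phi(B)/\Phi(W)\le\lambda^{a/5}n^{-\nu/10}$.
\item Both $s(B)$ and the number of notches of $B$ are $O(\nu+\sqrt a)$.
\item There are at most $\ell^{O(\nu)}(a+2)^{O(\sqrt a)}$ giant shapes with these values of $a$ and $\nu$.
\end{enumerate}
\end{proposition}
\begin{proof}
By a \emph{line} we mean a row or column of $W$. Suppose that $z$ lines miss $B$, and that $B$ has $2\ell-z+j$ runs, so that $j\ge0$. By~\eqref{Phi}, $\Phi(B)/\Phi(W)=\lambda^aq^{z-j}$. From $\ell^2/2<\ell^2-a\le(\ell-z/2)^2$ we get $z<0.6\ell$, and then $a\ge z\ell-z^2/4\ge0.85z\ell$. Since $\lambda\le n^{-2/\ell}$ and $q=n^{1+o(1)}$, it follows that $\lambda^{3a/5}q^z\le1$.

The faults correspond to the runs that miss the midpoint of their line. A line with $i\ge2$ runs has at most $2(i-1)$ faults. A line with one run and one fault has more than $\ell/2$ vertices outside $B$. Hence $\nu\le2j+4a/\ell$, and $\lambda^{a/5}q^{-j}\le n^{-\nu/10}$. This proves (i).

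An axis edge outside $B$ is either a fault or has its head outside $B$. In the second case, the line through the head perpendicular to the axis is either empty or contains a fault. So $s(B)\le2\nu+z=O(\nu+\sqrt a)$.

Two notches on the same side of the midpoint of a line are separated by a fault, so a line with $i$ faults has at most $i+3$ notches. Thus at most $4\nu$ notches share a line with a fault. Call the others \emph{clean}, and suppose that there are $y$ of them. If $x=(x_1,x_2)$ is clean, then all vertices further out in its row or column are outside $B$. In particular, $r+1-|x_1|$ and $r+1-|x_2|$ are at most $a$, so $x$ has at most $4a^2$ possible positions. Each line has at most three clean notches, so the numbers $r+1-|x_1|$ sum to at most $3a$, and take each value at most six times. Hence $y^2/12\le3a$, which proves (ii).

Finally, a vertex is outside $B$ exactly when it is a notch or it is the head of a non-fault whose tail is outside $B$. So the faults and notches determine $B$, and (iii) follows from the previous paragraph.
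\end{proof}

In particular, summing over $a$ and $\nu$ shows that for any fixed $K'$,
\begin{equation}\label{giantsum}
\sum_{B\text{ giant}}\ell^{K'\nu(B)}\,\Phi(B)/\Phi(W)=O(1).
\end{equation}

\subsection{Proof of the second moment estimate}
\begin{proof}[Proof of Lemma~\ref{second}]
Let $B$ be a giant shape or $\emptyset$, and put $s(\emptyset)=2(\ell-1)$. Fix an assembly $\phi$ whose giant block is $B$. Call the edges in the sets $\phi[e]$ \emph{exposed}, and condition on their colours. Suppose that these colours make $\phi$ good, with root pattern $c$. Then two exposed edges have the same colour only if they form one of the sets $\phi[e]$.

Call $x\in[n]^2$ \emph{ambiguous} if there are a vertex $y\ne x$ and perpendicular unit vectors $d,d'$ such that both $\{\{x,x+d\},\{y,y+d\}\}$ and $\{\{x,x+d'\},\{y,y+d'\}\}$ are among the sets $\phi[e]$. The number $\alpha(\phi)$ of ambiguous vertices depends only on $\phi$.

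\begin{claim}\label{cond}
The conditional expectation of $f_c^B$ is $O(2^{\alpha(\phi)+s(B)})$.
\end{claim}
\begin{proof}
Let $\phi'$ be a second assembly whose giant block is $B$. Call an edge $e$ of $W$ \emph{free} if $\phi'$ does not split it, or if $\phi'[e]$ consists of two exposed edges of the same colour. The free edges divide $W$ into shapes, which we call \emph{pieces}. If there are $b$ pieces and $\sigma$ edges are not free, then $\phi'$ is good with conditional probability at most $q^{-\sigma}$.

The root pattern saves a factor of $N$. If none of the four sets $\phi'[e]$ with $e\ni o$ contains an exposed edge, then prescribing their colours costs a further factor $q^{-4}\le1/N$. Otherwise, such an exposed edge must have the colour given by $c$, so $o$ or one of its neighbours has only $O(1)$ possible images.

We now count the assemblies $\phi'$ with given pieces. Choose the image of one \emph{first} vertex in each piece, in at most $N$ ways each. In the second case above, we take the vertex with $O(1)$ images as the first vertex of its piece. Subject to this, we take $o$ as the first vertex of its piece. The other vertices are placed using three observations.
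\begin{enumerate}[(1)]
\item Any vertex has $\ell^{O(1)}$ possible images, since its image is within distance $\ell^2+1$ of $\phi(W)$ or of the image of the first vertex of its piece.
\item A vertex joined by a free edge to a vertex already placed has at most two possible images, and only one if this edge is in $B$.
\item A vertex joined by a horizontal and a vertical free edge to vertices already placed has at most one possible image, unless it has two and both are ambiguous.
\end{enumerate}
Since $\phi'$ is injective, the exception in (3) occurs at most $\alpha(\phi)$ times along any sequence of choices. So all uses of (3) together cost a factor of at most $2^{\alpha(\phi)}$.

In a small piece $C$, we proceed lexicographically; then (3) applies to all but at most $p(C)$ vertices, and the rest cost $\ell^{O(p(C))}$. In a giant piece $B'$, we proceed outwards from $o$. We use (1) for the heads of faults, (2) for the other vertices on the axes, and (3) for the remaining vertices. If $o$ is in $B'$ but is not its first vertex, we place it by (2) when $\nu(B')=0$, and by (1) otherwise. Apart from (3), this costs $O(2^{s(B)}\ell^{O(\nu(B'))})$.

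It remains to sum $N^{b-1}q^{-\sigma}$, multiplied by these costs, over all divisions of $W$ into pieces. By~\eqref{PhiW}, \eqref{partition}, \eqref{small} and~\eqref{giantsum}, the result is $O(2^{\alpha(\phi)+s(B)})$.
\end{proof}

\begin{claim}\label{amb}
The sum of $q^{-\sigma(\phi)}2^{\alpha(\phi)}$ over all assemblies with giant block $B$, where $\sigma(\phi)$ counts the split edges, is at most $Ne^{O(1+\nu(B)+\sqrt{a(B)})}\Phi(B)/\Phi(W)$. For $B=\emptyset$, it is $O(N/\Phi(W))$.
\end{claim}
\begin{proof}
Call a vertex of $W$ \emph{crowded} if it is outside $B$, it meets a split edge, and its image is within distance two of the image of another vertex. An ambiguous pair comes from split edges $\{u,u+d\}$ and $\{u',u'+d'\}$ with
\[
\{x,y\}=\{\phi(u),\phi(u+d)-d\}=\{\phi(u'),\phi(u'+d')-d'\},
\]
and either of these edges, with its direction, determines the pair.

If $u\ne u'$, then $\phi(u)$ and $\phi(u+d)$ are both adjacent to images of other vertices. At least one of $u$ and $u+d$ is outside $B$, and it is crowded. If $u=u'$, then $\phi(u+d)$ and $\phi(u+d')$ are at distance two. Either one of $u+d$ and $u+d'$ is crowded, or both lie in $B$. In the latter case $u\notin B$, and $u$ is a notch or the tail of a fault. So $\alpha(\phi)$ is at most a constant times the total number of crowded vertices, notches and faults.

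The notches are counted by Proposition~\ref{giant}(ii), and a small block $C$ has at most $p(C)$ crowded vertices. To deal with the single-vertex blocks, place them last, one at a time. Call such a block \emph{late} if it lands within distance two of an image that is already in place. At most $13$ times as many of them are crowded as are late, and each has only $O(\ell^2)$ late positions. Thus, with the weight $2^{\alpha(\phi)}$ included, each single-vertex block contributes a factor of at most $N+O(\ell^2)$. The claim follows from~\eqref{partition} and~\eqref{small}, as $(1+O(\ell^2/N))^{\ell^2}=1+o(1)$.
\end{proof}

Now $\|f^B\|^2$ is the sum, over the assemblies $\phi$ with giant block $B$, of the expectation of $\mathbf 1\{\phi\text{ is good}\}f_c^B$, where $c$ is the root pattern of $\phi$. The two claims and~\eqref{PhiW} give $\|f^\emptyset\|^2\le N2^{O(\ell)}/\Phi(W)=o(N)$. For giant $B$, together with Proposition~\ref{giant}, they give
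\[
\sum_{a(B)=a,\ \nu(B)=\nu}\|f^B\|\le O(\sqrt N)\,(a+2)^{O(\sqrt a)}\lambda^{a/10}\,\ell^{O(\nu)}n^{-\nu/20}.
\]
The terms with $\nu\ge1$ sum to $o(\sqrt N)$. Since $\lambda$ is bounded away from $1$, the terms with $\nu=0$ are at most $\sqrt N$ times the terms of a fixed convergent series in $a$. The lemma follows.
\end{proof}

\section{Proof of the $1$-statement}\label{s:one}
The count $\tilde f$ vanishes on patterns that do not occur in $J$. On those that do, it still fluctuates, because the corners of a window can be filled in several ways. We remove this fluctuation by averaging over windows of different sizes.

\begin{proof}[Proof of the $1$-statement]
Fix $\delta>0$, and take $K$ and $a_0$ from Lemma~\ref{second}. A giant shape with no faults and $a(B)\le a_0$ is obtained from $W$ by removing a Young diagram from each corner. We call the removed vertices \emph{loose}. Each loose vertex has two in-edges, and these are all the edges of $W$ outside $B$. The sum $\mu\ge1$ of $\lambda^{a(B)}$ over these shapes is bounded, and is the same for all windows.

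Fix an integer $L\ge K^2/\delta^2$. As $k\to\infty$, we can choose $L$ windows whose values of $r$ differ pairwise by at least $a_0+4$. Let $f^{(i)}$ and $\tilde f^{(i)}$ be the corresponding counts, and let $\ell$ be the largest side. When placing loose vertices one at a time, call a position \emph{far} if it is at distance more than $4\ell$ from the image of $o$, and more than $4$ from the images of all earlier loose vertices.

\begin{claim}\label{cross}
We have $(\tilde f^{(i)},X)\ge(\mu-o(1))N$ for each $i$, and $(\tilde f^{(i)},\tilde f^{(j)})\le(\mu^2+o(1))N$ for $i\ne j$.
\end{claim}
\begin{proof}
If $\tilde f_c^{(i)}>0$, then $X_c\ge1$, since the root lies in the giant block. For each $B$ with $a(B)=a$, there are $(1-o(1))N^{a+1}$ assemblies with giant block $B$ in which every loose vertex has a far position. Each is good with probability $(1-O(\ell^4/q))q^{-2a}$. This gives the first bound.

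For the second, fix giant blocks $B$ and $B'$ in the two windows, and count the pairs $(\phi,\phi')$ of good assemblies with these blocks and the same root pattern. Choose $\phi(o)$ and $\phi'(o)$, which places $B$ and $B'$. Then place the loose vertices of $\phi$, followed by those of $\phi'$, in order of distance from $o$. Each step imposes one equality between horizontal edges of $J$, and one between vertical edges. Each equality either follows from the earlier ones or has conditional probability $1/q$, and the former happens for only $O(1)$ positions. So each step contributes a factor of $O(1)$ to the expected count, and far positions contribute at most $Nq^{-2}=\lambda$.

If $\phi(o)\ne\phi'(o)$, then the tiles at these vertices must be equal, so such pairs contribute $O(N^2q^{-4})=O(1)$.

Suppose that $\phi(o)=\phi'(o)$, and consider the first step, if there is one, that uses a position that is not far. The two edges of $J$ contributed by the in-neighbours have not appeared in an earlier equality, because the corners of the two windows are well separated and all earlier positions were far. So the two new equalities can both follow from earlier ones only if neither in-edge is split. This is impossible if an in-neighbour is in the giant block, since the new vertex is not. It is also impossible if both in-neighbours are loose, since their images are not at distance two. This step therefore contributes $O(\ell^2/q)=o(1)$. In total, we get at most $(\lambda^{a(B)+a(B')}+o(1))N$, and we sum over $B$ and $B'$.
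\end{proof}

Let $F=(L\mu)^{-1}\sum_if^{(i)}$ and $\tilde F=(L\mu)^{-1}\sum_i\tilde f^{(i)}$. By Claim~\ref{cross} and Lemma~\ref{second}, we have $(\tilde F,X)\ge(1-o(1))N$ and $\|\tilde F\|^2\le(1+K^2/L+o(1))N$. With Proposition~\ref{naive}, this gives $\|\tilde F-X\|^2\le(\delta^2+o(1))N$. Also $\|F-\tilde F\|\le\delta\sqrt N$. Each $F_c$ is a polynomial of degree at most $(1+\eps)k^2$, so $\rho_D\ge1-4\delta^2-o(1)$. As $\delta$ was arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg}]
Take one window $W$, and list its good assemblies by adding tiles in lexicographic order. Output the patterns $c$ with $f_c>0$.

Each initial segment $W'$ of $W$ is a shape of perimeter at most $4\ell$, so $\Phi(W')\ge q^{-2\ell}$. By the analogue of~\eqref{partition} for $W'$, together with~\eqref{PhiW}, \eqref{small} and~\eqref{giantsum}, the expected number of good assemblies of $W'$ is $O(N\Phi(W)/\Phi(W'))=n^{O(k)}$. The extensions of each can be listed in polynomial time, which gives the bound on the running time.

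A domino of $J$ is missed only if the true window around it leaves the grid or repeats a colour, and the expected number of such dominoes is $O(n\ell+N\ell^4/q)=o(N)$. If $f_c>0$ but $X_c=0$, then $\tilde f_c=0$ and $f_c-\tilde f_c\ge1$. So the expected number of false patterns is at most $\|f-\tilde f\|^2\le\delta^2N$, for every fixed $\delta>0$.
\end{proof}

\section{Conclusion}\label{s:conc}
We have determined the critical degree asymptotically above $q=n$. Below $q=n$ we have shown only that it is at least of order $\sqrt n$, the point at which we run out of room to scatter vertices along the border. We expect the truth to be much larger. A square of $h$ tiles should become informative when $q^{2h}$ is about $N(N-1)\cdots(N-h+1)$, and this heuristic suggests the following.

\begin{conjecture}\label{conj}
Let $1/\sqrt e<C<1$ and $q=(C+o(1))n$, and define $\alpha\in(0,1)$ by
\[
2\log C=-1-\frac{1-\alpha}{\alpha}\log(1-\alpha).
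\]
For every $\eps>0$, we have $\rho_D\to0$ if $D\le(\alpha-\eps)n^2$, and $\rho_D\to1$ if $D\ge(\alpha+\eps)n^2$.
\end{conjecture}

Here $\alpha\to0$ as $C\to1$ and $\alpha\to1$ as $C\to1/\sqrt e$. The conjecture would therefore join the threshold found here to the conjectured threshold for uniqueness.

It would also be very interesting to have evidence of a different kind that random jigsaws are hard. For $q=Cn$ with $C>1$, both the degree $\Theta(\log^2n)$ and the running time $n^{O(\log n)}$ match those of the planted clique problem, and one may ask whether that problem reduces to the assembly of a random jigsaw.

\end{document}
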